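\documentclass{article}
\usepackage{amssymb,amsfonts,amsmath}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\Res}{\operatorname*{Res}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\hd}[1]{\par\medskip\noindent\textbf{#1}}
\newcommand{\eop}{\hfill$\square$\par\medskip}

\title{On Bochner's Problem in the Complex Plane for Exactly-Solvable Differential Operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We ask when the eigenpolynomials of an exactly-solvable differential operator are orthogonal with respect to a compactly supported positive measure in the complex plane. On the real line this is the Bochner--Krall problem, whose solutions have even order and come from the classical polynomials. The answer in the plane is different. For every $k\ge3$, the eigenpolynomials of the generalized hypergeometric operators of order $k$, with parameters in an explicit range, are orthogonal with respect to a positive weight on a Jordan domain. We give formulas for the weights and the norms. These polynomials satisfy no recurrence of fixed length, and the domains are not ellipses. We also prove a converse: for generic real spectrum, and under an analyticity condition on the weight that allows power singularities, an operator of order $k\ge3$ with orthogonal eigenpolynomials is hypergeometric, unless its eigenpolynomials are the monomials.
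\end{abstract}

\section{Introduction}

This paper concerns the operators
\[
T=\sum_{j=0}^kQ_jD^j,\qquad D=d/dz,
\]
whose coefficients are polynomials with $\deg Q_j\le j$, with equality for some $j\ge1$. As in \cite{B} we call $T$ \textit{exactly-solvable}. It is \textit{non-degenerate} if $\deg Q_k=k$ and \textit{degenerate} otherwise. Our question is when there are monic polynomials $p_n$ of degrees $n=0,1,\dots$ and a positive measure $\mu$ on $\mathbb C$ such that
\begin{equation}\label{problem}
Tp_n=\lambda_np_n,\qquad \int p_m\overline{p_n}\,d\mu=0\quad(m\ne n).
\end{equation}
Throughout, the eigenvalues are real and the support of $\mu$ is compact and infinite. Two lines of earlier work lead to this question.

\medskip\noindent
1) For measures on the real line, (\ref{problem}) is the problem of Bochner \cite{Bo} and Krall \cite{Kr}, which motivated the study of the roots of eigenpolynomials in \cite{BR,BRS,B}. Krall showed that the order must be even. The problem was recently solved by Castillo and Shapiro.

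\hd{Theorem A} \cite{CS}. \textit{Suppose that the eigenpolynomials of an exactly-solvable operator satisfy a three-term recurrence. Then, for large $n$ and after an affine change of variable, they are the monomials, or Hermite, Laguerre, Jacobi or Bessel polynomials, or a finite Darboux transform of Laguerre or Jacobi polynomials.}

\medskip\noindent
Longer recurrences are studied in \cite{HST,C}. Orthogonality in the plane implies no recurrence of fixed length, so these results do not apply to (\ref{problem}).

\medskip\noindent
2) Some classical polynomials are also orthogonal with respect to two-dimensional weights, a fact used in the theory of non-Hermitian random matrices. See \cite{EM} for the Hermite case and \cite{Ka,O} for the Laguerre case. For compact support there is the following theorem of Akemann, Nagao, Parra and Vernizzi, where $dA$ is area measure.

\hd{Theorem B} \cite{ANPV}. \textit{Let $\alpha>-1$, $a>b>0$ and $a^2-b^2=1$. The Gegenbauer polynomials $C_n=C_n^{(\alpha+1)}$ satisfy}
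\[
\int_{x^2/a^2+y^2/b^2<1}C_m\overline{C_n}\Big(1-\frac{x^2}{a^2}-\frac{y^2}{b^2}\Big)^{\alpha}dA
=\frac{\pi ab}{n+\alpha+1}\,C_n(a^2+b^2)\,\delta_{mn}.
\]

All these examples belong to the list of Theorem A. We show that the plane has many more. The degenerate operators are excluded from the start by a result of Bergkvist and Rullg\aa rd.

\hd{Theorem C} \cite[Theorem 1]{B}. \textit{If $T$ is degenerate, the largest modulus of the roots of $p_n$ tends to infinity with $n$.}

\medskip\noindent
Indeed, by Fej\'er's theorem the roots of orthogonal polynomials lie in the convex hull of the support. So from now on $T$ is non-degenerate, of order $k\ge2$.

Put $\vartheta=zD+1$. There is a unique decomposition $T=f(\vartheta)+N$ in which $f(s)=\sum_{j=0}^k f_js^j$ has degree $k$ and $N$ lowers the degree of every polynomial. Thus $\lambda_n=f(n+1)$, the polynomial $f$ is real, and
\begin{equation}\label{action}
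Tz^{s-1}=f(s)z^{s-1}-\sum_{m=1}^kg_m(s-m)z^{s-m-1}.
\end{equation}
Here $\deg g_m\le k$, and $g_m(s)$ is divisible by $s(s+1)\cdots(s+m-1)$.

Near infinity define $w(z)=z+O(1)$ by $w'/w=(f_k/Q_k)^{1/k}$. By \cite{BR}, $w'/w$ is the Cauchy transform of the limiting root measure of the $p_n$. Let $R_0\ge 0$ be the least number such that the inverse of $w$ maps $|w|>R_0$ conformally onto a domain free of zeros of $Q_k$. For $R>R_0$ let $\Omega_R$ be the Jordan domain bounded by the image of $|w|=R$.

\hd{Definition 1.} The operator $T$ is \textit{hypergeometric} if exactly one $g_m$, say $g_M$, is nonzero, and $\deg g_M=k$. After rescaling $T$ and $z$ it has the form
\begin{equation}\label{hyp}
T=\prod_{i=1}^k(\vartheta+\alpha_i)-\prod_{i=M+1}^k(\vartheta+\beta_i)\,D^M,\qquad 1\le M\le k.
\end{equation}
We put $\beta_i=i-1$ for $i\le M$, so that $f(s)=\prod_{i=1}^k(s+\alpha_i)$ and $g(s):=g_M(s)=\prod_{i=1}^k(s+\beta_i)$. The operator (\ref{hyp}) is \textit{admissible} if $f$ and $g$ are real, $\re\alpha_i>-M/2$ for all $i$, and $\re\beta_i>0$ for $i>M$.

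\medskip
An admissible operator has $Q_k=z^{k-M}(z^M-1)$, and its eigenpolynomials are the terminating ${}_kF_{k-1}$ series
\begin{equation}\label{pn}
p_n(z)=\sum_{0\le j\le n/M}z^{n-jM}\prod_{i=1}^j\frac{g(n+1-iM)}{f(n+1-iM)-f(n+1)}.
\end{equation}
For $k=M=2$ and $\alpha_1=\alpha_2=\alpha$ these are the polynomials of Theorem B, and admissibility is the condition $\alpha>-1$. We can now state the \textbf{main results.}

\hd{Theorem 1.} \textit{Let $T$ be admissible, of any order $k\ge2$. For every sufficiently large $R$ there is a continuous function $\rho$, positive in $\Omega_R$ and zero outside, such that the polynomials (\ref{pn}) are orthogonal with respect to $\rho\,dA$.}

\medskip
The formula of Theorem B also extends to all orders. Let $\omega=e^{2\pi\ii/k}$, and set
\[
G(s)=\prod_{i=1}^k\Gamma\Big(\frac{s+\beta_i}M\Big),\qquad
E(s,\lambda)=\prod_{\nu:\,f(\nu)=\lambda}\Gamma\Big(1+\frac{s-\nu}M\Big)^{-1},
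\]
\[
\gamma(s)=G(s)E(s,f(s)),\qquad
q=\prod_{l=1}^{k-1}(1-\omega^l)^{-(1-\omega^l)/M},\qquad
\kappa=k-\frac12+\sum_{i=1}^k\frac{\alpha_i-\beta_i}M.
\]
The roots $\nu$ are counted with multiplicity, so $E$ is entire in $(s,\lambda)$. The powers in $q$ are principal values, so $q>0$.

\hd{Theorem 2.} \textit{Let $T$ be admissible with $\kappa>1$. Let $t>0$ be sufficiently large and put $R^2=q\,w(t)$. Formulas (\ref{outer}) and (\ref{inner}) below, with $H=1$ and $v=w(t)$, define a real continuous function $\rho_t$ that vanishes outside $\Omega_R$, and}
\begin{equation}\label{gutzmer}
\int_{\Omega_R}p_m\overline{p_n}\,\rho_t\,dA=\pi\,\gamma(n+1)\,p_n(t)\,\delta_{mn}.
\end{equation}
\textit{The function $\rho_t$ is real-analytic in $\Omega_R\setminus\{0\}$, and in all of $\Omega_R$ if $M=k$. If the $\beta_i$ are real and one sufficiently large constant is added to all the $\alpha_i$, then $\rho_t>0$ in $\Omega_R$ for all large $t$.}

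\medskip
For the converse we need a condition on the measure and a condition on the spectrum.

\hd{Definition 2.} A measure $\mu$ is \textit{Fuchsian} for $T$ if there are $R>R_0$ and a finite set $Z\subset\Omega_R$ such that, on $\Omega_R\setminus Z$, $\mu$ has a density which is a finite sum of terms
\[
W(z,\bar z)\prod_{a\in Z}|z-a|^{2\sigma_a}.
\]
Here $\sigma_a\in\mathbb C$, and $W(z,\zeta)$ is holomorphic for $z,\bar\zeta\in\Omega_R$. If $Z$ is empty we call $\mu$ \textit{holomorphic}.

\medskip
Nothing is assumed about $\mu$ outside $\Omega_R$, and the density may be zero. Examples are area measure and the weights $e^{-V}\prod|z-a|^{2\sigma_a}$, with $V$ a polynomial in $z$ and $\bar z$, on any bounded domain containing some $\Omega_R$. The measures constructed in Theorems 1 and 2 are holomorphic if $M=k$. They are Fuchsian whenever the $\beta_i$ are distinct modulo $M\mathbb Z$.

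\hd{Definition 3.} Let $\mathbb F$ be the algebraic closure of the field generated by the coefficients of $N$ and their conjugates. We call $f$ \textit{generic} if $f_1,\dots,f_k$ are algebraically independent over $\mathbb F$.

\medskip
For each $N$, almost every real $f$ is generic. If $N=0$, the monomials are eigenpolynomials, and they are orthogonal for every radial measure.

\hd{Theorem 3.} \textit{Let $T=f(\vartheta)+N$ have order $k\ge3$, with $N\ne0$ and $f$ generic. If (\ref{problem}) holds with a Fuchsian measure, then $T$ is hypergeometric. If the measure is holomorphic, then also $M=k$.}

\medskip
Some condition on $f$ is needed, because translates and squares of admissible operators also solve (\ref{problem}). We do not know what happens for arbitrary measures. For holomorphic measures the theorems combine into a planar counterpart of Bochner's theorem.

\hd{Corollary 1.} \textit{Let $k\ge3$ and $N\ne0$, and let $f$ be generic with all its zeros in $\re s<k/2$. The eigenpolynomials of $f(\vartheta)+N$ are orthogonal with respect to a compactly supported holomorphic positive measure if and only if $N=cD^k$ for a constant $c$.}

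\medskip
Finally, the new orthogonal systems lie outside all classifications based on recurrences.

\hd{Corollary 2.} \textit{For $k\ge3$ the orthogonal polynomials of Theorem 1 satisfy no recurrence $zp_n=p_{n+1}+\sum_{i=0}^dC_{n,i}p_{n-i}$ with $d$ fixed, even for large $n$ only. The curve $\partial\Omega_R$ is neither an ellipse nor a circle.}

\medskip
Section 2 contains the proofs. Section 3 explains where the weight comes from and gives examples. Three technical lemmas are proved in Section 4 (Appendix), and Section 5 lists open problems.

\section{Proofs}

The letter $K$ denotes positive constants that may change from line to line. The formal transpose $L=\sum(-D)^jQ_j$ of $T$ acts by
\begin{equation}\label{L}
Lz^{-s}=f(s)z^{-s}-\sum_mg_m(s)z^{-s-m}.
\end{equation}
Infinity is a regular singular point of the equations $LX=f(s)X$ and $TY=f(s)Y$. They have the solutions
\[
X_s=\sum_{j\ge0}A_j(s)w^{-s-j},\qquad Y_s=\sum_{j\ge0}B_j(s)w^{s-j-1},
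\]
where $A_0=B_0=1$ and $A_j,B_j$ are rational functions. For a small $\delta>0$ put
\[
S=\{s:\re s\ge-\delta(1+|\im s|)\},\qquad
\epsilon(s,s')=\frac{(1+|s|+|s'|)^{k-1}}{|f(s')-f(s)|}.
\]
Lemmas 1--3 are proved in Section 4.

\hd{Lemma 1.} \textit{(i) For every $r>R_0$ there is $K$ such that}
\[
|A_j(s)|\le r^j\prod_{i=1}^j\big(1+K\epsilon(s,s+i)\big),\qquad
|B_j(s)|\le r^j\prod_{i=1}^j\big(1+K\epsilon(s,s-i)\big).
\]
\textit{If $T$ is hypergeometric, then $A_j=B_j=0$ unless $M\mid j$, and the products may be restricted to $M\mid i$.}

\textit{(ii) Let $x>0$. We have $\epsilon(s,s+x)\le K/x$ if $|s|\ge K(1+x)$, and also if $s\in S$ and $|s|+x\ge K$. If $T$ is admissible, the same bound holds for all $s\in S$ and $x=M,2M,\dots$.}

\medskip
Until the proof of Theorem 3 we assume that $T$ is admissible.

\hd{Lemma 2.} \textit{The function $\gamma$ has no zeros in $S$. Its only pole in $S$ is a simple pole at $0$, with positive residue. For some $c>0$,}
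\[
\gamma(s)=c\,q^ss^{-\kappa}\big(1+O(|s|^{-2/3})\big),\qquad s\to\infty,\ s\in S.
\]

Let $\Lambda=\{-\beta_i-jM: 1\le i\le k,\ j\ge0\}$ be the set of poles of $G$, and let $\Lambda'=\Lambda\cup\mathbb Z$. Fix $\varepsilon>0$ such that distinct points of $\Lambda'$, and also distinct real parts of points of $\Lambda'$, are more than $4\varepsilon$ apart. In particular $\re p<-4\varepsilon$ for $p\in\Lambda\setminus\{0\}$.

\hd{Lemma 3.} \textit{Let $F$ be meromorphic in $\re s\le c$, with poles in $\Lambda'$ and none on the boundary line. Suppose that $F(s)=O(|s|^{-\kappa'})$ on that line, with $\kappa'>1$, and that $F(s)=O(B^{|s|})$ at distance at least $\varepsilon$ from $\Lambda'$, with $B>1$. Then for $v>B$ the integral $\frac1{2\pi\ii}\int_{\re s=c}F(s)v^s\,ds$ equals the sum of the residues of $F(s)v^s$.}

\medskip
Write $s_j=s+jM$. By (\ref{action}) and (\ref{L}), $X_s=\sum_jx_j(s)z^{-s_j}$ and $Y_s=\sum_jy_j(s)z^{s_{-j}-1}$, where
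\[
x_j(s)=\prod_{i=1}^j\frac{g(s_{i-1})}{f(s_i)-f(s)},\qquad
y_j(s)=\prod_{i=1}^j\frac{g(s_{-i})}{f(s_{-i})-f(s)}.
\]
For integers $a,b\ge0$ define
\begin{equation}\label{xi}
\xi_{ab}(s)=\sum_{j=0}^{\min(a,b)}\gamma(s_j)\,y_j(s_j)\,x_{a-j}(s_j)\,x_{b-j}(s_j).
\end{equation}
The individual terms have poles where two of the values $f(s_i)$ coincide. The construction rests on the fact that these poles cancel.

\hd{Lemma 4.} \textit{The functions $\xi_{ab}(s)/G(s_a)$ and $\xi_{ab}(s)/G(s_b)$ are entire. At distance at least $\varepsilon$ from $\Lambda$ we have $|\xi_{ab}(s)|\le K^{1+|s|+a+b}$.}

\hd{Proof.} The functional equation of $\Gamma$ gives
\[
G(s+M)=M^{-k}g(s)G(s),\qquad E(s-M,\lambda)=M^{-k}(f(s)-\lambda)E(s,\lambda).
\]
Hence $\gamma(s_j)x_{a-j}(s_j)=G(s_a)E(s_a,f(s_j))$ for $j\le a$. For $j>a$ the right-hand side vanishes, since it contains the factor $1/\Gamma(1+a-j)$. For $j\le b$ we also have
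\[
y_j(s_j)x_{b-j}(s_j)=\prod_{i=0}^{b-1}g(s_i)\prod_{0\le i\le b,\ i\ne j}\big(f(s_i)-f(s_j)\big)^{-1}.
\]
By the residue theorem,
\begin{equation}\label{closed}
\xi_{ab}(s)=-G(s_a)\prod_{i=0}^{b-1}g(s_i)\cdot\frac1{2\pi\ii}\oint\frac{E(s_a,\lambda)\,d\lambda}{\prod_{i=0}^b(f(s_i)-\lambda)},
\end{equation}
where the contour encloses all the $f(s_i)$. Since $\xi_{ab}=\xi_{ba}$, the first assertion follows.

Put $J=1+|s|+a+b$. For $u=O(J)$, Stirling's formula and the reflection formula give $|1/\Gamma(u)|\le K^JJ^{-\re u}$. They also give $|\Gamma(u)|\le K^JJ^{\re u}$ if $u$ stays away from the poles. In (\ref{closed}) take the circle $|\lambda|=K_0J^k$, with $K_0$ so large that $|f(s_i)|\le|\lambda|/2$. On this circle the roots of $f(\nu)=\lambda$ are $O(J)$, and their sum is $-\sum\alpha_i$. Therefore
\[
|E(s_a,\lambda)|\le K^JJ^{-k\re s_a/M},\qquad |G(s_a)|\le K^JJ^{k\re s_a/M}.
\]
In the second bound we used that $s_a$ is no closer to $\Lambda$ than $s$ is. The product of the $g(s_i)$ is at most $K^JJ^{kb}$, while the denominator and the length of the circle contribute at most $K^JJ^{-kb}$.\eop

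We now introduce the kernel
\[
\Xi_s(z,\zeta)=\sum_{j\ge0}\gamma(s_j)\,B_{jM}(s_j)\,X_{s_j}(z)\,X_{s_j}(\zeta).
\]
Define polynomials $c_i(s)$ by
\begin{equation}\label{ci}
t^{s-1}=\sum_{i\ge0}c_i(s)\,w(t)^{s-iM-1}.
\end{equation}
Cauchy's estimate for $(t/w(t))^{s-1}$ gives $|c_i(s)|\le K^{1+|s|+i}$. For functions on $S$ with a limit at infinity we use the submultiplicative norm
\[
\|\eta\|=|\eta(\infty)|+\sup_{s\in S}\,(1+|s|)^{2/3}|\eta(s)-\eta(\infty)|.
\]

\hd{Lemma 5.} \textit{There is $r_0\ge1$ such that the following holds for $|z|,|\zeta|\ge r_0$.}

\textit{(i) For $s\in S$ we have $\Xi_s(z,\zeta)=\gamma(s)\,(w(z)w(\zeta))^{-s}(1+\eta(s))$, where $\eta$ is holomorphic in $s,z,\zeta$ and $\|\eta\|\le K(|z|^{-1}+|\zeta|^{-1})$.}

\textit{(ii) We have $\Xi_s(z,\zeta)=\sum_{a,b\ge0}\tilde\xi_{ab}(s)z^{-s_a}\zeta^{-s_b}$, where}
\begin{equation}\label{tilde}
\tilde\xi_{ab}(s)=\sum_{i=0}^{\min(a,b)}c_i(s_i)\,\xi_{a-i,b-i}(s_i).
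\end{equation}
\textit{Lemma 4 holds for $\tilde\xi_{ab}$, so this series continues $\Xi_s$ meromorphically to all $s$, with poles in $\Lambda$.}

\hd{Proof.} (i) The shifts $s\mapsto s+x$, $x\ge0$, map $S$ into itself and are uniformly bounded for our norm. By Lemma 2 the function $\gamma(s+M)/\gamma(s)$ has finite norm. Hence $\|\gamma(s_j)/\gamma(s)\|\le K^j$.

By Lemma 1, for $j\ge1$ the rational functions $A_{jM}(s)$ and $B_{jM}(s_j)$ are bounded by $K^j$, both on $S$ and on $|s|\ge Kj$. Schwarz's lemma at infinity then bounds their norms by $K^j$, with a larger $K$. Thus in
\[
1+\eta=\sum_{j,a,b\ge0}\frac{\gamma(s_j)}{\gamma(s)}B_{jM}(s_j)A_{aM}(s_j)A_{bM}(s_j)\,w(z)^{-(j+a)M}w(\zeta)^{-(j+b)M}
\]
the coefficients have norm at most $K^{j+a+b}$, and the first one is $1$. This proves (i).

(ii) The coefficient of $z^{-s_a}\zeta^{-s_b}$ is the sum (\ref{xi}) with $y_j(s_j)$ replaced by $B_{jM}(s_j)$. By (\ref{ci}), $B_{jM}(s_j)=\sum_{i\le j}c_i(s_i)y_{j-i}(s_j)$, which gives (\ref{tilde}). The rest follows from Lemma 4 and the bound for $c_i$.\eop

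Call $H$ a \textit{multiplier} if it is entire of exponential type, real on $\mathbb R$, and $q^{-s}\gamma(s)H(s)=O(|s|^{-\kappa'})$ in $\re s\ge1$ for some $\kappa'>1$. Its \textit{profile} is
\[
\phi(u)=\frac1{2\pi\ii}\int_{\re s=1}q^{-s}\gamma(s)H(s)e^{su}\,ds.
\]
The profile is continuous and vanishes for $u\le0$. Given a multiplier, a radius $r\ge r_0$ and a large $v>0$, we define
\begin{align}
\rho(z)&=\frac1{2\pi\ii}\int_{\re s=1}H(s)\,v^{s-1}\,\Xi_s(z,\bar z)\,ds, &&|z|\ge r_0,\label{outer}\\
\rho(z)&=\sum_{p\in\Lambda}\sum_{a,b\ge0}\Res_{s=p}\,H(s)\,v^{s-1}\,\tilde\xi_{ab}(s)\,|z|^{-2s}z^{-aM}\bar z^{-bM}, &&0<|z|\le r.\label{inner}
\end{align}

\hd{Lemma 6.} \textit{For all sufficiently large $v$ the following holds, with $R^2=qv$.}

\textit{(i) The two formulas agree where both apply. They define a real continuous function on $\mathbb C$ that vanishes outside $\Omega_R$.}

\textit{(ii) We have $\int p_m\overline{p_n}\,\rho\,dA=\pi\gamma(n+1)\mathcal H(p_n)\delta_{mn}$, where $\mathcal H$ is the linear functional on polynomials given by}
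\[
\mathcal H(z^{e-1})=\sum_{i\ge0}c_i(e)H(e-iM)v^{e-iM-1},\qquad e=1,2,\dots.
\]

\textit{(iii) Suppose that $H(0)>0$ and that $0<\phi(x)\le K\phi(u)$ whenever $0<x\le u$. Then $\rho>0$ in $\Omega_R$.}

\hd{Proof.} (i) By Lemma 5, a term of (\ref{inner}) can be nonzero only if $p+aM$ and $p+bM$ both lie in $\Lambda$. In particular $aM,bM\le|p|$. If these two points are not both $0$, then $\re(s_a+s_b)<0$ on the circle $|s-p|=\varepsilon$, so the term tends to $0$ with $z$. If both are $0$, the pole is simple and the term does not depend on $z$. In either case Cauchy's estimate bounds the term by $(Kr^2)^{1+|p|}v^{\re p+\varepsilon-1}$. So the series converges uniformly for large $v$. Since $\tilde\xi_{00}=\gamma$, we get
\begin{equation}\label{near}
v\rho(z)=H(0)\Res_{s=0}\gamma+O(v^{-\varepsilon}),\qquad |z|\le r,\quad v\to\infty.
\end{equation}
For $r_0\le|z|\le r$, Lemma 5 allows us to apply Lemma 3 to $H(s)\Xi_s(z,\bar z)$. This shows that (\ref{outer}) equals (\ref{inner}). Both expressions are real, by the symmetry $s\mapsto\bar s$, $a\leftrightarrow b$.

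Take $\zeta=\bar z$ in Lemma 5(i). The function $\eta-\eta(\infty)$ has norm $O(1/|z|)$ in the Hardy space $H^2$ of the half-plane $\re s>-\delta$. By the Paley--Wiener theorem it is the Laplace transform of a function $\psi_z$ on $(0,\infty)$ with $\|e^{\delta x}\psi_z\|_{L^2}=O(1/|z|)$. Hence $\|\psi_z\|_{L^1}=O(1/|z|)$. With $u=\log(qv/|w(z)|^2)$, formula (\ref{outer}) becomes
\begin{equation}\label{far}
v\rho(z)=(1+\eta(\infty))\phi(u)+\int_0^\infty\phi(u-x)\psi_z(x)\,dx.
\end{equation}
This vanishes for $u\le0$, that is, outside $\Omega_R$.

(ii) We compute the moment $\int z^m\bar z^n\rho\,dA$. Below, $\sum'$ runs over the pairs $a,b\ge0$ with $m-aM=n-bM$, and $e=m+1-aM$. Move the line in (\ref{outer}) to $\re s=c>m+n+1$. By Fubini's theorem the integral over $|z|>r_0$ equals $\frac1{2\pi\ii}\int_{\re s=c}H(s)v^{s-1}F(s)\,ds$, where
\[
F(s)=\int_{|z|>r_0}z^m\bar z^n\,\Xi_s(z,\bar z)\,dA=\pi{\sum}'\,\tilde\xi_{ab}(s)\frac{r_0^{2(e-s)}}{s-e}.
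\]
By Lemma 5(i), $F=O(|\gamma|)$ on the line. By Lemma 5(ii), the series continues $F$ meromorphically, and $F(s)=O(B^{|s|})$ away from $\Lambda'$, with $B$ independent of $m$ and $n$. So Lemma 3 applies for all $m,n$ at once when $v$ is large.

Each term of the series has a pole at $s=e$ and poles at those of $\tilde\xi_{ab}$. At a pole $p$ of $\tilde\xi_{ab}$ we have $\re(e-p)\ge m+1$. For $s$ near $p$,
\[
\int_{|z|<r_0}|z|^{2(e-s-1)}dA=-\pi\frac{r_0^{2(e-s)}}{s-e}.
\]
Hence the residues at the points $p$ cancel exactly against the integral of $z^m\bar z^n$ times (\ref{inner}) over $|z|<r_0$. What remains is
\begin{equation}\label{moment}
\int z^m\bar z^n\rho\,dA=\pi{\sum}'\,H(e)v^{e-1}\tilde\xi_{ab}(e).
\end{equation}

If $e\le0$, then one of the numbers $e+iM$ with $0\le i<b$ lies in $\{0,-1,\dots,1-M\}$ and is a zero of $g$. Since $G(m+1)$ is finite, (\ref{closed}) gives $\xi_{ab}(e)=0$. Inserting (\ref{tilde}) in (\ref{moment}), we therefore obtain
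\[
\int z^m\bar z^n\rho\,dA=\pi{\sum_{e\ge1}}'\,\xi_{ab}(e)\,\mathcal H(z^{e-1}).
\]

For a polynomial $P$ let $\ell_d(P)$ be the coefficient of $z^{-1}$ in $PX_{d+1}$. Thus $\ell_d(z^{d+jM})=x_j(d+1)$, and $\ell_d$ vanishes on all other monomials. In (\ref{xi}) put $s=e$ and $d+1=e+jM$. Then $y_j(d+1)$ is the coefficient of $z^{e-1}$ in $p_d$, and we find
\[
\int z^m\bar z^n\rho\,dA=\pi\sum_{d\ge0}\gamma(d+1)\,\mathcal H(p_d)\,\ell_d(z^m)\,\ell_d(z^n).
\]
The $p_n$ have real coefficients, so it remains to check that $\ell_d(p_n)=\delta_{dn}$. This is clear if $n=d$ or $n\not\equiv d\pmod M$. Otherwise $f(n+1)\ne f(d+1)$ by Lemma 1(ii), and the claim follows from $\ell_d(TP)=f(d+1)\ell_d(P)$.

(iii) By (\ref{far}) and the hypothesis, $v\rho(z)=\phi(u)(1+O(1/|z|))$, uniformly in $v$. Choose $r$ so that the error is less than $1/2$ for $|z|\ge r$. Then (\ref{near}) gives positivity for $|z|\le r$ when $v$ is large.\eop

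\hd{Remark.} If the $\beta_i$ are distinct modulo $M\mathbb Z$, all poles in (\ref{inner}) are simple. Then $\rho=\sum_i|z|^{2\beta_i}W_i(z,\bar z)$, where the $W_i$ are power series. By the estimate in the proof of (i) they converge for $|z|,|\zeta|\le r$. Taking $r$ so large that this disc contains some $\Omega_{R'}$, we see that $\rho\,dA$ is Fuchsian. If $M=k$, then $\beta_i=i-1$ for all $i$, and $\rho\,dA$ is holomorphic.

\hd{Proof of Theorem 1.} We construct a multiplier whose profile is close to $1-e^{-u}$. By Lemma 2 the function
\[
H_0(s)=\frac{q^s}{s(s+1)\gamma(s)}
\]
is holomorphic and of polynomial growth in $S$, and $H_0(0)>0$. So it is the Laplace transform of a real distribution $\sigma$ supported in $[0,\infty)$. Moving the contour of the inversion integral to $\partial S$, we see that $\sigma$ is smooth for $u>0$ and that each derivative is $O(e^{-\delta u})$ as $u\to\infty$.

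Let $\chi$ be a real smooth function equal to $1$ on $(-\infty,0]$ and to $0$ on $[1,\infty)$. For large $U$ let $H$ be the Laplace transform of $\chi(u-U)\sigma(u)$. It is entire of exponential type. For every $j$, integration by parts gives
\[
|H_0(s)-H(s)|\le K_j\,e^{-U(\re s+\delta)}(1+|s|)^{-j},\qquad \re s\ge-\delta/2,
\]
with $K_j$ independent of $U$. Hence $H$ is a multiplier. For $u\ge0$ its profile is $1-e^{-u}-\phi_U(u)$, where $\phi_U$ is the inverse Laplace transform of $q^{-s}\gamma\cdot(H_0-H)$. Moving the contour to the right shows that $\phi_U=0$ for $u\le U$. Moving it to $\re s=-\delta/2$ shows that $\sup|\phi_U|=O(e^{-\delta U/2})$. So for large $U$ the hypotheses of Lemma 6(iii) hold, and Lemma 6 proves the theorem.\eop

\hd{Proof of Theorem 2.} Since $\kappa>1$, the constant $H=1$ is a multiplier. By (\ref{ci}), with $v=w(t)$ the functional $\mathcal H$ is evaluation at $t$. So (\ref{gutzmer}) follows from Lemma 6.

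The series (\ref{inner}) still converges uniformly if $\bar z$ is replaced by an independent variable $\zeta$ and $(z,\zeta)$ stays near a point $(z_0,\bar z_0)$ with $0<|z_0|<r$. For $z_0\in\Omega_R$ with $|z_0|>r_0$, Lemma 5(i) lets us bend the contour of (\ref{outer}) to $\re s=1-\delta|\im s|$. There the integrand decays exponentially, uniformly for $(z,\zeta)$ near $(z_0,\bar z_0)$. Together with the Remark, this proves the analyticity.

For positivity we need the roots of $f(s+m)=f(s)$ for large $m$. Substituting $s=ms'$ shows that they are
\begin{equation}\label{res}
\tau_{m,l}=-\frac m{1-\omega^l}+O(1),\qquad l=1,\dots,k-1.
\end{equation}
In particular $\re\tau_{m,l}=-m/2+O(1)$. The zeros of $E(s,f(s))$ are the points $\tau_{jM,l}$, $j\ge1$.

Now add a constant $\Delta>0$ to all the $\alpha_i$. This moves the zeros by $-\Delta$ and leaves $q$ and $\Lambda$ unchanged. The new function $F(s)=sq^{-s}\gamma(s)$ is a quotient of entire functions of order one. By Hadamard's theorem, for $s>0$,
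\[
(\log F)''(s)=\int_0^\infty xe^{-sx}\Theta(x)\,dx,\qquad
\Theta(x)=\sum_{p\in\Lambda\setminus\{0\}}e^{px}-e^{-\Delta x}\sum_{j,l}e^{\tau_{jM,l}x},
\]
where the poles $p$ are counted with multiplicity.

For real $\beta_i$ the first sum is at least $ke^{-K_1x}/(Mx)$, with $K_1=\max(M,\beta_1,\dots,\beta_k)$. The second sum is real and bounded for $x\ge1$. For $0<x\le1$ it equals, by (\ref{res}),
\[
\sum_{l=1}^{k-1}\frac1{e^{Mx/(1-\omega^l)}-1}+O\Big(x\sum_je^{-jMx/2}\Big)=\frac k{Mx}+O(1).
\]
So it is at most $ke^{K_2x}/(Mx)$ for all $x>0$, and $\Theta\ge0$ once $\Delta\ge K_1+K_2$.

By Lemma 2, $(\log F)'\to0$ as $s\to+\infty$. Hence $-(\log F)'$ is completely monotone, and therefore so is $F$. By Bernstein's theorem $F$ is the Laplace transform of a positive measure, and the profile $\phi$ is its distribution function. Thus $\phi$ is nondecreasing. It is positive for $u>0$, since otherwise $F$ would decay exponentially. Lemma 6(iii) completes the proof.\eop

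\hd{Proof of Theorem 3.} Let $m_0$ and $m_1$ be the least and the greatest $m$ with $g_m\ne0$. We attach to $\mu$ a meromorphic function $h$, and show that it has too many zeros for its poles unless $T$ is hypergeometric. A bar over $T$, $L$, $g_m$ or $Y_s$ means that the coefficients are conjugated and $s$ is left unchanged. The operators $\bar T$ and $\bar L$ act in the variable $\zeta=\bar z$.

\medskip\noindent\textit{Step 1: a regularized integral.}
The eigenvalues are real, so (\ref{problem}) gives
\begin{equation}\label{pde}
\int(T-\bar T)\Phi\,d\mu=0
\end{equation}
for all polynomials $\Phi$ in $z,\bar z$. By approximation this holds for all smooth $\Phi$.

Take $R$ and $Z$ from Definition 2, and fix $R_0<r_1<r<R$ with $Z\subset\Omega_{r_1}$. Group the terms of the density according to the class of $\sigma=\sum_a\sigma_a$ modulo $\mathbb Z$. This gives $\rho=\sum_{\sigma\in\mathcal S}\rho_\sigma(z,\bar z)$, where $\mathcal S$ is a finite set of representatives. In the annulus $r_1<|w|<R$, the density of $\mu$ with respect to area in the $w$-plane is then a series
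\[
\tilde\rho=\sum_{\sigma\in\mathcal S}\ \sum_{m,n\in\mathbb Z}\rho_{\sigma mn}\,w^{\sigma+m}\bar w^{\sigma+n}.
\]
It converges absolutely when $w$ and $\bar w$ range independently over the annulus. By (\ref{pde}), $L\rho=\bar L\rho$ there. This identity extends to independent $z$ and $\zeta$ by analytic continuation. It then holds for each $\rho_\sigma$, since these have different monodromies.

Let $s\notin-\mathcal S+\mathbb Z$. Consider functions $\Phi=|w|^{2s}\varphi_1(w)\varphi_2(\bar w)$, where $\varphi_1,\varphi_2$ are holomorphic in $|w|>R_0$ with at most a pole at infinity, and finite sums of such functions. Put
\[
I(\Phi)=\int_{|w|\ge r}\Phi\,d\mu+\pi\sum_{e\in s+\mathcal S+\mathbb Z}C_e\,\frac{r^{2e}}e,
\]
where $C_e$ is the coefficient of $(w\bar w)^{e-1}$ in $\Phi\tilde\rho$. The sum is a Hadamard finite part of the integral over $|w|<r$. We claim that
\begin{equation}\label{parts}
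I\big((T-\bar T)\Phi\big)=0.
\end{equation}
Lagrange's identity gives $\tilde\rho\,(T-\bar T)\Phi=\partial_wP_1+\partial_{\bar w}P_2$, where $P_1,P_2$ are series of the same kind as $\Phi\tilde\rho$. Let $d_e$ be the coefficient of $w^e\bar w^{e-1}$ in $P_1$ plus that of $w^{e-1}\bar w^e$ in $P_2$. For the function $(T-\bar T)\Phi$ we then have $C_e=e\,d_e$, so the finite part is $\pi\sum d_er^{2e}$.

Next apply (\ref{pde}) to $\chi\Phi$, where $\chi$ is smooth, vanishes near $\overline{\Omega}_r$ and equals $1$ near the complement of $\Omega_R$. By Green's formula in the annulus,
\[
\int_{|w|\ge r}(T-\bar T)\Phi\,d\mu=\int_{|w|\ge r}(T-\bar T)\big((1-\chi)\Phi\big)\,d\mu=-\pi\sum_ed_er^{2e}.
\]
This proves (\ref{parts}).

\medskip\noindent\textit{Step 2: the function $h$.}
Put $h(s)=I(Y_s(z)\bar Y_s(\bar z))$. By Lemma 1(i) it is holomorphic outside a discrete subset of $\mathbb C$. Lemma 1(ii), applied to $f(-s)$, gives $\epsilon(s,s-i)\le K/i$ for all $i\ge1$ in a half-plane $\Pi=\{\re s\le-K_0\}$. Hence $|B_j(s)|\le Kr_1^j$ in $\Pi$. It follows that in $\Pi$ the function $h$ has at most simple poles, all in $-\mathcal S+\mathbb Z$, and that
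\begin{equation}\label{hbound}
|h(s)|\le Kr^{2\re s}\big(1+\operatorname{dist}(s,-\mathcal S+\mathbb Z)^{-1}\big).
\end{equation}

We show that $h\not\equiv0$. For large $|s|$ the roots of $f(\nu)=f(s)$ are $\nu_0=s$ and
\begin{equation}\label{nu}
\nu_l=\omega^l(s+\alpha_*)-\alpha_*+O(1/s),\qquad l=1,\dots,k-1,\quad \alpha_*=\frac{f_{k-1}}{kf_k}.
\end{equation}
Let $s\to+\infty$ in a real class modulo $\mathbb Z$ on which $2s+2\alpha_*\notin\mathbb Z$ and $s\notin-\mathcal S+\mathbb Z$. Factoring $f(s-i)-f(s)=f_k\prod_l(s-i-\nu_l)$, we get
\[
\epsilon(s,s-i)\le K\big(i^{-1}+|i-2s-2\alpha_*|^{-1}\big).
\]
The sum of these bounds over $i\le j$ is $O(\log(j+1))$, uniformly in $s$. So again $|B_j(s)|\le Kr_1^j$, and the finite part in $h(s)$ is $O(r^{2s})$.

Along a subsequence, $w^{1-s}Y_s$ converges in $|w|>r_1$ to a function equal to $1$ at infinity. The support of $\mu$ has infinitely many points in $|w|>r$. This is clear if the density is not identically zero, and otherwise it holds because $Z$ is finite. At one of these points the limit function is nonzero. Hence $\int_{|w|\ge r}|Y_s|^2d\mu\ge r_2^{2s}/K$ along the subsequence, for some $r_2>r$. Thus $h(s)\ne0$ for some $s$.

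\medskip\noindent\textit{Step 3: two consequences of genericity.}

(a) \textit{Each class modulo $\mathbb Z$ contains at most one pair of distinct points at which $f$ takes the same value.} Two such pairs in $s+\mathbb Z$ would give two linear relations among $f_1,\dots,f_k$ over $\mathbb Q(s)$. They are independent, because $k\ge3$ and at most four points are involved. Then $\mathbb Q(s,f_1,\dots,f_k)$ would have transcendence degree at most $k-1$, which is impossible.

By (\ref{L}), the coefficient of $z^{-s-m}$ in $X_s$ is $\Sigma_m(s)/(f(s+m)-f(s))$, where
\[
\Sigma_m(s)=\sum_{n\ge1}\ \sum_{0=i_0<\dots<i_n=m}\frac{\prod_{0\le l<n}g_{i_{l+1}-i_l}(s+i_l)}{\prod_{0<l<n}(f(s+i_l)-f(s))}.
\]

(b) \textit{Let $s$ be algebraic over $\mathbb F(f_1/f_k,\dots,f_{k-1}/f_k)$, and let $M$ be $m_0$ or $m_1$. If $\Sigma_{jM}(s)$ has nonzero denominators and vanishes, then $g_M(s+iM)=0$ for some $0\le i<j$.} Indeed, the terms with a given $n$ add up to $f_k^{1-n}$ times a number algebraic over that field, and $f_k$ is transcendental over it. So the sum vanishes for each $n$ separately. For $n=j$ the only possible term is the one with all steps equal to $M$. The same statement holds for the sum $\bar\Sigma_m$ formed with the $\bar g_m$.

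\medskip\noindent\textit{Step 4: the zeros of $h$.}
Let $m$ be a large multiple of $m_0$, and let $s=\tau_{m,l}$ be one of the roots (\ref{res}) of $f(s+m)=f(s)$. These points lie in $\Pi$. By (a) they are distinct, they satisfy $f(s+i)\ne f(s)$ for all integers $i\ne0,m$, and only finitely many of them lie in $-\mathcal S+\mathbb Z$. We discard the latter.

The number $s$ is algebraic over the field in (b), and $s\notin\mathbb F$ by genericity. The roots of $\bar g_{m_0}$ lie in $\mathbb F$. So $\bar\Sigma_m(s)\ne0$ by (b).

Now solve $(\bar T-f(s))y=0$ by a series $y=\zeta^{s+m-1}+\cdots$ in decreasing powers. The only obstruction occurs at the power $\zeta^{s-1}$, and by (\ref{action}) it equals $-\bar\Sigma_m(s)$. Hence there is such a series with
\[
(\bar T-f(s))y=-\bar\Sigma_m(s)\bar Y_s.
\]
It converges because infinity is a regular singular point. It continues to $|\bar w|>R_0$, where the equation has no finite singular points. Applying (\ref{parts}) to $\Phi=Y_s(z)y(\bar z)$ gives $\bar\Sigma_m(s)h(s)=0$. Thus $h(\tau_{m,l})=0$.

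\medskip\noindent\textit{Step 5: the poles of $h$.}
Suppose that $h$ has a pole at a point $s\in\Pi$, with $s\in-\sigma+\mathbb Z$. The residue is $\pi C_0$, a constant multiple of $\oint\psi Y_s\,dz$, where
\[
\psi(z)=\oint\rho_\sigma(z,\zeta)\bar Y_s(\zeta)\,d\zeta.
\]
The contours are $\partial\Omega_r$ and its mirror image. From $L\rho_\sigma=\bar L\rho_\sigma$ we get $L\psi=f(s)\psi$.

The function $\psi$ is a finite sum of products of $\prod(z-a)^{\sigma_a}$ with functions holomorphic in $\Omega_R$. Its components with different monodromies are separately solutions. We replace $\psi$ by a component with $\oint\psi Y_s\,dz\ne0$. Outside $\Omega_r$ the equation has only the regular singular point at infinity. Therefore
\[
\psi=z^{e_0}\prod_{a\in Z'}(z-a)^{e_a}P(z),
\]
where $Z'$ is the set of nonzero points at which $\psi$ is not holomorphic, and $P$ is a polynomial with no zeros in $Z'\cup\{0\}$.

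At infinity $\psi\sim cz^{-s'}$, with $f(s')=f(s)$ and $s-s'\in\mathbb Z$. Since $\oint\psi Y_s\,dz\ne0$ we have $s-s'\ge0$. The bound on $\epsilon(s,s-i)$ in $\Pi$ then forces $s'=s$. At the origin, (\ref{L}) gives $g_{m_1}(-e_0)=0$, so $e_0\in\mathbb F$.

We show that $Z'$ is empty. A point $a\in Z'$ is a zero of $Q_k$. The Laurent polynomial $z^{-k}Q_k-f_k$ has its coefficients, and hence its critical values, in $\mathbb F$. Since $f_k\notin\mathbb F$, the zero $a$ is simple. The exponents of $L-f(s)$ at $a$ are therefore $0,\dots,k-2$ and
\[
e_a=Q_{k-1}(a)/Q_k'(a)-1.
\]
The polynomial $Q_{k-1}-f_{k-1}z^{k-1}$ has coefficients in $\mathbb F[f_k]$. So $e_a$ is transcendental over $\mathbb F(f_k)$, and in particular it is not an integer. Since $k\ge3$, the numbers $a$, $e_a$ and hence $s$ lie in the algebraic closure $\mathbb F'$ of $\mathbb F(f_2,\dots,f_k)$.

It follows that $f(s+i)-f(s)\in if_1+\mathbb F'$ is nonzero for $i\ge1$. So $\psi=cX_s$. Moreover, every coefficient of $X_s$ after the first is a rational function of $f_1$ over $\mathbb F'$ that vanishes at $f_1=\infty$. The series
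\[
z^sX_s\prod_{a\in Z'}(1-a/z)^{-e_a}
\]
terminates. Its vanishing coefficients vanish identically in $f_1$, because $f_1$ is transcendental over $\mathbb F'$. Letting $f_1\to\infty$, we find that $\prod(1-a/z)^{-e_a}$ is a polynomial in $1/z$. Hence $Z'$ is empty.

Thus $X_s$ terminates and $s\in\mathbb F$. Applying (b) with $M=m_1$ and $j$ large, we conclude that \textit{every pole of $h$ in $\Pi$ is congruent modulo $m_1\mathbb Z$ to a root of $g_{m_1}$.}

\medskip\noindent\textit{Step 6: the count.}
Let $d=\deg g_{m_1}$, and put
\[
F(s)=h(s)\prod_{b:\,g_{m_1}(b)=0}\sin\frac{\pi(s-b)}{m_1}.
\]
Then $F\not\equiv0$ is holomorphic in $\Pi$. After increasing $K_0$, (\ref{hbound}) and the maximum principle give
\[
\log|F(s)|\le K(1+|\re s|)+\pi d\,|\im s|/m_1,\qquad s\in\Pi.
\]
Write the zeros of $F$ as $-K_0-\varrho_je^{\ii\theta_j}$, with $|\theta_j|\le\pi/2$. Carleman's formula \cite[Chapter 1]{Boas} states that
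\begin{align*}
\sum_{1<\varrho_j<\varrho}\Big(\frac1{\varrho_j}-\frac{\varrho_j}{\varrho^2}\Big)\cos\theta_j
&=\frac1{2\pi}\int_1^\varrho\Big(\frac1{y^2}-\frac1{\varrho^2}\Big)\log|F(-K_0+\ii y)F(-K_0-\ii y)|\,dy\\
&\quad+\frac1{\pi\varrho}\int_{-\pi/2}^{\pi/2}\log|F(-K_0-\varrho e^{\ii\theta})|\cos\theta\,d\theta+O(1).
\end{align*}
The right-hand side is at most $(d/m_1)\log\varrho+O(1)$. All terms on the left are nonnegative. By (\ref{res}), the zeros from Step 4 alone contribute
\[
\sum_{l=1}^{k-1}\ \sum_{j\le\varrho}\frac{\re(1-\omega^l)}{jm_0}+O(1)=\frac k{m_0}\log\varrho+O(1).
\]
Therefore $k/m_0\le d/m_1$. Since $d\le k$ and $m_0\le m_1$, we get $m_0=m_1$ and $d=k$. So $T$ is hypergeometric.

If $\mu$ is holomorphic, the poles of $h$ in $\Pi$ are integers. The same count for $h(s)\sin\pi s$ then gives $k/m_0\le1$, that is, $M=k$.\eop

\hd{Proof of Corollary 1.} The polynomial $g_k$ is a constant multiple of $s(s+1)\cdots(s+k-1)$, so necessity follows from Theorem 3. Conversely, dividing by $f_k$ and multiplying $z$ by a complex constant turns $f(\vartheta)+cD^k$ into an admissible operator with $M=k$. Now apply Theorem 1 and the Remark.\eop

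\hd{Proof of Corollary 2.} By Lemma 1 each rational function $B_j(s)$ is bounded at infinity, so it has a limit there. By (\ref{pn}), any fixed number of leading coefficients of $p_n$ agree with those of $Y_{n+1}$ for large $n$. Hence $p_{n-i}/p_n\to w^{-i}$ coefficientwise, as Laurent series at infinity.

If a recurrence of fixed length holds, divide it by $p_n$. Comparing coefficients shows successively that $C_{n,0},\dots,C_{n,d}$ converge, and in the limit
\[
z=w+C_0+C_1w^{-1}+\dots+C_dw^{-d}.
\]
The same relation, with $d\le1$, holds if $\partial\Omega_R$ is an ellipse or a circle.

This Laurent polynomial satisfies $(w\,dz/dw)^k=z^{k-M}(z^M-1)$. It is not $w+C_0$, so it takes the value $1$ at some $w\ne0$, say with multiplicity $l$. Comparing orders of vanishing gives $k(l-1)=l$, which is impossible for $k\ge3$.\eop

\section{The weight and some examples}

\subsection{Where the weight comes from}

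This subsection is only motivation. A weight must solve $L\rho=\bar L\rho$, and near infinity each product $X_s(z)X_s(\bar z)$ is a single-valued solution. For $k=2$, products of this kind are studied in \cite{MN}. We want a Mellin--Barnes superposition of them that vanishes for large $z$ and continues across the zeros of $Q_k$.

The obstacle is that $X_s$ has poles where $f(s+m)=f(s)$. Similar poles appear in Gasymov's work \cite{G} on periodic operators with only positive Fourier modes. Step 4 above shows that the spectral density must vanish at these points. By Carleman's formula the zeros have to be balanced by poles, and these are harmless only where $X_s$ terminates. For hypergeometric operators the two counts agree exactly, and $\gamma$ has just these zeros and poles.

The remaining residues are cancelled by a third factor $Y_s(t)$. Formally, $\rho_t$ is the triple product
\[
\frac1{2\pi\ii}\int\gamma(s)X_s(z)X_s(\bar z)Y_s(t)\,ds.
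\]
This is the shape of the kernel in Gegenbauer's product formula; compare the multiplication kernels of Kontsevich and Odesskii \cite{KO}.

\subsection{Examples}

For $T=(\vartheta+\alpha)^2-D^2$ we have $q=1/2$ and $\gamma(s)=2^{1-s}\sqrt\pi\,\Gamma(s)/\Gamma(s+\alpha+1)$. The domain $\Omega_R$ is the ellipse of Theorem B with $a^2+b^2=t$. After passing to monic polynomials, the norms in Theorem B agree with (\ref{gutzmer}) up to a factor independent of $n$.

The simplest new example is $T=(\vartheta+\alpha)^3-D^3$, which is admissible for $\alpha>-3/2$. Its first eigenpolynomials are
\[
1,\qquad z,\qquad z^2,\qquad z^3-\frac2{3(\alpha^2+5\alpha+7)}.
\]
Here $\kappa=\alpha+3/2$ and $q=3^{-1/2}e^{\pi/(6\sqrt3)}$. For $\alpha>-1/2$ and large $t$,
\[
\int_{\Omega_R}p_m\overline{p_n}\,\rho_t\,dA=\frac{2\pi^2\,3^{-n-1/2}\,n!\;p_n(t)}{\big|\Gamma\big(1+e^{\pi\ii/6}(n+\alpha+1)/\sqrt3\big)\big|^2}\,\delta_{mn}.
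\]

Finally, M\'asson and Shapiro \cite{MS} began the study of the roots of eigenpolynomials with the operators $p\mapsto D^k(Qp)$. For $Q=z^{k-M}(z^M-1)$ these have the form (\ref{hyp}) with $\alpha_i=\beta_i=i-1$. They are admissible, so their eigenpolynomials are orthogonal in the plane.

\section{Appendix}

\hd{Proof of Lemma 1.} (i) By the choice of $w$, the operator $Q_kD^k$ equals $f_k(w\partial_w)^k$ up to terms of lower order. Written in powers of $w\partial_w$, the operator $L$ has coefficients holomorphic in $|w|>R_0$ and at infinity. So
\[
Lw^{-s}=f(s)w^{-s}+\sum_{m\ge1}u_m(s)w^{-s-m},\qquad |u_m(s)|\le Kr^m(1+|s|)^{k-1}.
\]
The equation for $X_s$ reads
\[
(f(s)-f(s+j))A_j=\sum_{i<j}u_{j-i}(s+i)A_i.
\]
Hence the numbers $a_j=|A_j|r^{-j}$ satisfy $a_j\le K\epsilon(s,s+j)\sum_{i<j}a_i$. By induction,
\[
\sum_{i\le j}a_i\le\prod_{i=1}^j(1+K\epsilon(s,s+i)).
\]
The proof for $B_j$ is the same, starting from $Tw^{s-1}$. In the hypergeometric case $w/z$ is a series in $z^{-M}$, so only multiples of $M$ occur.

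(ii) The polynomial $(f(s+x)-f(s))/x$ has degree $k-1$ and leading form $f_k((s+x)^k-s^k)/x$. This form does not vanish for $x=0$, $s\ne0$. Nor does it vanish for $x>0$, $\re s\ge0$, because there $|s+x|>|s|$. So its modulus is at least $(|s|+x)^{k-1}/K$ in a conic neighbourhood of these two sets. This gives the first assertion.

If $T$ is admissible, $x\ge M$ and $\re s\ge0$, then $|s+x+\alpha_i|>|s+\alpha_i|$ for all $i$. Hence $f(s+x)\ne f(s)$. The pairs $(s,x)$ not yet covered form a bounded set, so it suffices to decrease $\delta$.\eop

\hd{Proof of Lemma 2.} The function $E(s,f(s))$ vanishes only if $f(s+jM)=f(s)$ for some $j\ge1$. By Lemma 1(ii) this does not happen in $S$. For small $\delta$, the only pole of $G$ in $S$ is the simple pole of $\Gamma(s/M)$ at $0$.

By (\ref{nu}), the arguments of the gamma functions in $E(s,f(s))$ are $1$ and
\[
1+\frac{1-\omega^l}M(s+\alpha_*)+O(1/s),\qquad l=1,\dots,k-1,
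\]
where $\alpha_*=\frac1k\sum\alpha_i$. Since $|\arg(1-\omega^l)|\le\pi/2-\pi/k$, Stirling's formula applies uniformly in $S$ for small $\delta$. The total error in $\log\gamma$ is $O(|s|^{-1}\log|s|)$.

The terms in $s\log s$ cancel, because $\sum_l(1-\omega^l)=k$. The coefficient of $s$ is $\log q$, and the coefficient of $\log s$ is
\[
\sum_i\frac{\beta_i}M-\frac k2-\sum_i\frac{\alpha_i}M-\frac{k-1}2=-\kappa.
\]
The constant term is real, since non-real contributions occur in conjugate pairs. This proves the asymptotic formula. Finally, $\gamma$ is real and has no zeros on $(0,\infty)$. So it is positive there, and its residue at $0$ is positive.\eop

\hd{Proof of Lemma 3.} Choose $B<B_1<v$. The set $\Lambda'$ lies in a horizontal strip. Above and below a slightly wider strip, the half-plane $\re s\le c$ leaves two quadrants. In each of them the function $F(s)B_1^s(c+1-s)^{\kappa'}$ is of exponential type and bounded on the boundary. By the Phragm\'en--Lindel\"of theorem it is bounded there. By hypothesis it is also bounded in the strip, at distance at least $\varepsilon$ from $\Lambda'$.

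We may therefore move the contour to lines $\re s=c'$ that keep this distance from $\Lambda'$. The integral over such a line is $O((v/B_1)^{c'})$, which tends to $0$ as $c'\to-\infty$.\eop

\section{Open Problems}

\hd{1.} Theorem 3 uses the hypothesis on $\mu$ to define the finite part in Step 1. Which operators solve (\ref{problem}) when $\mu$ is an arbitrary compactly supported measure?

\hd{2.} Remove the genericity of $f$. Is every solution of order $k\ge3$ with a Fuchsian measure obtained from a hypergeometric operator, or from one of order at most two, by affine changes of variable, taking polynomials in the operator, and Darboux transformations?

\hd{3.} Our weights live on large domains $\Omega_R$, whereas the ellipse of Theorem B can shrink to the segment that carries the roots. What is the infimum of the possible $R$ for $k\ge3$? For exactly which parameters is $\rho_t$ positive?

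\hd{4.} Theorem C leaves only measures with unbounded support for degenerate operators. Which of these operators have orthogonal eigenpolynomials with respect to an exponentially decaying weight? The root scale $n^d$ introduced in \cite{B} suggests weights of size $\exp(-c|z|^{1/d})$.

\begin{thebibliography}{99}
\bibitem{ANPV} G. Akemann, T. Nagao, I. Parra and G. Vernizzi, Gegenbauer and other planar orthogonal polynomials on an ellipse in the complex plane, \textit{Constr. Approx.} 53 (2021), 441--478; arXiv:1905.02397.
\bibitem{B} T. Bergkvist, On asymptotics of polynomial eigenfunctions for exactly-solvable differential operators, \textit{J. Approx. Theory} 149 (2007), 151--187; arXiv:math/0701143.
\bibitem{BR} T. Bergkvist and H. Rullg\aa rd, On polynomial eigenfunctions for a class of differential operators, \textit{Math. Res. Lett.} 9 (2002), 153--171.
\bibitem{BRS} T. Bergkvist, H. Rullg\aa rd and B. Shapiro, On Bochner--Krall orthogonal polynomial systems, \textit{Math. Scand.} 94 (2004), 148--154.
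\bibitem{Boas} R. P. Boas, \textit{Entire Functions}, Academic Press, 1954.
\bibitem{Bo} S. Bochner, \"Uber Sturm--Liouvillesche Polynomsysteme, \textit{Math. Z.} 29 (1929), 730--736.
\bibitem{C} K. Castillo, Polynomial eigenfunctions and recurrences of fixed length, arXiv:2611.16547.
\bibitem{CS} K. Castillo and B. Shapiro, The solution of the Bochner--Krall problem, arXiv:2611.11742.
\bibitem{EM} S. J. L. van Eijndhoven and J. L. H. Meyers, New orthogonality relations for the Hermite polynomials and related Hilbert spaces, \textit{J. Math. Anal. Appl.} 146 (1990), 89--98.
\bibitem{G} M. G. Gasymov, Spectral analysis of a class of second-order non-self-adjoint differential operators, \textit{Funct. Anal. Appl.} 14 (1980), 11--15.
\bibitem{HST} E. Horozov, B. Shapiro and M. Tater, In search of a higher Bochner theorem, arXiv:1807.01558.
\bibitem{Ka} D. Karp, Holomorphic spaces related to orthogonal polynomials and analytic continuation of functions, in \textit{Analytic Extension Formulas and their Applications}, Kluwer, 2001.
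\bibitem{KO} M. Kontsevich and A. Odesskii, Multiplication kernels, arXiv:2105.04238.
\bibitem{Kr} H. L. Krall, Certain differential equations for Tchebycheff polynomials, \textit{Duke Math. J.} 4 (1938), 705--718.
\bibitem{MS} G. M\'asson and B. Shapiro, On polynomial eigenfunctions of a hypergeometric-type operator, \textit{Experiment. Math.} 10 (2001), 609--618.
\bibitem{MN} V. F. Molchanov and Yu. A. Neretin, A pair of commuting hypergeometric operators on the complex plane and bispectrality, arXiv:1812.06766.
\bibitem{O} J. C. Osborn, Universal results from an alternate random-matrix model for QCD with a baryon chemical potential, \textit{Phys. Rev. Lett.} 93 (2004), 222001.
\end{thebibliography}

\end{document}
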